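\documentclass[11pt,twoside]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\y}{\mathtt{y}}

\begin{document}

\title[The two-periodic Aztec diamond]{A Short Derivation of the Inverse Kasteleyn Matrix of the Two-Periodic Aztec Diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-periodic Aztec diamond is a random tiling model in which solid, liquid and gas phases coexist. Chhita and Johansson wrote its inverse Kasteleyn matrix as that of the gas phase minus four double contour integrals. Their derivation is long and relies on computer algebra, and they asked for a more direct one. In this paper, we give a short and self-contained proof. For any two lines of vertices, one white and one black, we write the generating polynomial of the inverse Kasteleyn matrix in closed form using two $2\times2$ matrices, and we verify it by a divisibility argument and a degree count. Diagonalizing one of the two matrices then gives the formula of Chhita and Johansson term by term.
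\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

A domino tiling of a region is the same as a \emph{dimer covering}, or perfect matching, of its dual graph. Dimer models with periodic weights have three kinds of phases, called \emph{solid}, \emph{liquid} and \emph{gas}~\cite{KOS}. Uniform tilings of the Aztec diamond~\cite{EKLP} show the first two, and the two-periodic weighting produces all three.

The probability of any set of dominoes is given by a minor of the inverse Kasteleyn matrix~\cite{Ken}. The main theorem of Chhita and Johansson~\cite[Theorem 2.3]{CJ} is a double contour integral formula for this matrix. It is the starting point of their asymptotic analysis, and of later work such as~\cite{Bai,BCJ,CDF}. The problem of deriving it more directly is posed in~\cite[Section 2.7]{CJ}, and is the subject of this paper. We do not revisit the asymptotics.

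\subsection{Definition of the model}

The \emph{Aztec diamond graph} of size $n$ has white and black vertices
\[
\mathtt W=\{(2j+1,2k):0\le j<n,\ 0\le k\le n\},\qquad
\mathtt B=\{(2p,2q+1):0\le p\le n,\ 0\le q<n\}.
\]
Two vertices are adjacent if they differ by $\pm e_1$ or $\pm e_2$, where $e_1=(1,1)$ and $e_2=(-1,1)$. Each edge borders exactly one face with center of the form $(2j+1,2q+1)$. In the \emph{two-periodic} weighting, the edge has weight $a>0$ if $j+q$ is even and weight $1$ otherwise. The probability of a dimer covering is proportional to the product of its weights.

\subsection{Earlier approaches}

Chhita and Young~\cite{CY} used domino shuffling to compute a four variable generating function for the inverse Kasteleyn matrix. The proof in~\cite[Section 5]{CJ} starts from that result and simplifies it with extensive computer algebra.

A second approach passes to non-intersecting paths and the Eynard--Mehta theorem. Duits and Kuijlaars~\cite{DK} found the correlation kernel of the paths from matrix valued orthogonal polynomials and a Riemann--Hilbert problem. Berggren and Duits~\cite{BD} gave a shorter proof, using a Wiener--Hopf factorization and a limit of infinitely many paths. See~\cite{BB,CD} for the passage from paths back to the Kasteleyn matrix.

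A third approach is to write down a candidate for the inverse and check it, as was done for one-periodic weights in~\cite{CJY}. Boutillier and de Tili\`ere~\cite{BdT} carried this out for arbitrary weights; their proof is the most direct one known to us, and the closest to ours. It puts the weights in Fock's form and integrates over a Riemann surface, using theta functions and the prime form. For extensions and a sheaf-theoretic derivation, see~\cite{BBG,Tau}. The second and third approaches cover far more weightings than we do, and they lead to formulas of a different shape from the one in~\cite{CJ}.

\subsection{Informal description of the proof}

We encode each row of white vertices by a polynomial. The equation $KK^{-1}=I$ then becomes a first order recurrence between consecutive rows, and the boundary of the Aztec diamond only imposes that the solution is a polynomial of degree less than $n$. The recurrence has an obvious rational solution, which gives the gas phase. We subtract a solution of the homogeneous recurrence that has the same polar part, and what remains is a polynomial of the right degree. The subtracted term contains two powers of a $2\times2$ transfer matrix. Each has two eigenvalues, and this accounts for the four integrals in~\cite{CJ}.

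Several ingredients have appeared before. Generating functions for the inverse are used in~\cite{CY}. Powers of a transfer matrix counted from the middle of the diamond, together with its spectral projections, appear in the kernel of~\cite{DK}. Cancelling a pole to obtain a polynomial in two variables is the mechanism behind Bezoutians~\cite{AJ} and Christoffel--Darboux formulas. What we believe to be new is the formula~\eqref{eq:G} and its proof. The argument needs no paths, shuffling, Wiener--Hopf factorization or theta functions. It uses no result from the papers above, and every computation is done by hand.

\subsection{Organization}

Section~\ref{sec:results} states the theorem of Chhita and Johansson, Theorem~\ref{thm:CJ}, and the generating polynomial, Theorem~\ref{thm:G}. We prove Theorem~\ref{thm:G} in Section~\ref{sec:G} and deduce Theorem~\ref{thm:CJ} in Section~\ref{sec:double}.

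\section{Background and results}\label{sec:results}

\subsection{Notation}

Throughout the paper, we write white and black vertices as
\[
x=(x_1,x_2)=(2j+1,2k)\qquad\text{and}\qquad y=(y_1,y_2)=(2p,2q+1).
\]
Their \emph{types} are $\eps_1=(j+k)\bmod 2$ and $\eps_2=(p+q)\bmod 2$, and we write $x\in\mathtt W_{\eps_1}$ and $y\in\mathtt B_{\eps_2}$. The Kasteleyn matrix $K=K_{a,1}$ is the square matrix whose non-zero entries are, for $y\in\mathtt B_\eps$,
\begin{equation}\label{eq:K}
K(y,y-e_2)=\ii a^{1-\eps},\quad K(y,y-e_1)=a^{\eps},\quad K(y,y+e_1)=a^{1-\eps},\quad K(y,y+e_2)=\ii a^{\eps}.
\end{equation}
We set $c=a/(1+a^2)$. Rows and columns of $2\times 2$ matrices are indexed by $0$ and $1$, and $[u^j]$ extracts the coefficient of $u^j$. With $\Gamma_r$ the positively oriented circle $|u|=r$, let
\[
\langle h\rangle_r=\frac1{(2\pi\ii)^2}\int_{\Gamma_r}\frac{du}{u}\int_{\Gamma_r}\frac{dv}{v}\,h(u,v).
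\]

\subsection{The gas phase}

Let $0<a<1$. Divide the infinite graph into cells $\{\mathtt w,\mathtt w+e_1,\mathtt w+e_2,\mathtt w+e_1+e_2\}$, where $\mathtt w$ is white of type $0$. Suppose that the cell of $y$ is the cell of $x$ translated by $2\ell_1e_1+2\ell_2e_2$. Following~\cite{KOS,CJ}, the inverse Kasteleyn matrix of the gas phase is defined by
\begin{equation}\label{eq:gasdef}
\mathbb K^{-1}_{1,1}(x,y)=\frac1{(2\pi\ii)^2}\int_{\Gamma_1}\frac{dz}{z}\int_{\Gamma_1}\frac{dw}{w}\,
\big(\widehat K(z,w)^{-1}\big)_{\eps_1\eps_2}z^{\ell_1}w^{\ell_2},
\end{equation}
where
\[
\widehat K(z,w)=\begin{pmatrix}\ii(a+w^{-1})&a+z\\ a+z^{-1}&\ii(a+w)\end{pmatrix}.
\]

\subsection{Double contour integral formula for $K^{-1}_{a,1}$}

In the annulus $a<|u|<1/a$ we have $|c(u+u^{-1})|<1$, so the principal square root
\[
\rho(u)=\sqrt{1-c^2(u+u^{-1})^2}
\]
is analytic there and has positive real part. In the notation of~\cite{CJ}, $\rho(u)=s(-\ii u)=1-\mu(-\ii u)$. Let $\nu(u)=(u+u^{-1})/2$ and
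\[
F_k(w)=\frac1{2\pi\ii}\int_{\Gamma_1}\frac{z^k}{1+a^2+aw(z+z^{-1})}\frac{dz}{z}.
\]
We also need the coefficients of~\cite[Section 3.1]{CJ}. They are written there in terms of two weights $a,b$ and are homogeneous of degree $-1$ in $(a,b)$, which we have used to eliminate $b$.

\begin{definition}\label{def:y}
Let $f(u,v)=4(1+a^2)^2u^2v^2-a^2(1-u^2)^2(1-v^2)^2$ and
\begin{align*}
P_{1,1}(u,v)&=a(2a^2u^2v^2-1+u^2+v^2+u^2v^2),\\
P_{0,1}(u,v)&=P_{1,0}(v,u)=a(1+a^2u^2)(2a^2v^2+1-u^2+v^2+u^2v^2),\\
P_{0,0}(u,v)&=2a^7u^2v^2-a^5(1+u^4+v^4+u^2v^2-u^4v^2-u^2v^4)\\
&\quad-a^3(1+3u^2+3v^2+2u^2v^2+u^4v^2+u^2v^4-u^4v^4)-a(1+u^2+v^2+3u^2v^2).
\end{align*}
For $\gamma=(\gamma_1,\gamma_2)\in\{0,1\}^2$, set
\begin{align*}
\y^{0,0}_\gamma(a;u,v)&=\frac{P_\gamma(u,v)}{4(1+a^2)^{2-\gamma_1-\gamma_2}f(u,v)},&
\y^{0,1}_\gamma(a;u,v)&=\frac{\y^{0,0}_\gamma(1/a;u,1/v)}{av^2},\\
\y^{1,0}_\gamma(a;u,v)&=\frac{\y^{0,0}_\gamma(1/a;1/u,v)}{au^2},&
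\y^{1,1}_\gamma(a;u,v)&=\frac{\y^{0,0}_\gamma(a;1/u,1/v)}{u^2v^2},
\end{align*}
and
\[
Y^{\eps_1,\eps_2}_\gamma(u,v)=(1+a^2)^2(-1)^{\eps_1\eps_2+\gamma_1(1+\eps_2)+\gamma_2(1+\eps_1)}
\rho(u)^{\gamma_1}\rho(v)^{\gamma_2}\,\y^{\eps_1,\eps_2}_\gamma(a;-\ii u,-\ii v)\,u^{\eps_1}v^{\eps_2}.
\]
\end{definition}

Let $r_0\in(a,1)$ be the solution of $c(r_0+r_0^{-1})^2=2$.

\begin{theorem}[{Chhita and Johansson~\cite[Theorem 2.3]{CJ}}]\label{thm:CJ}
Let $0<a<1$ and $n=4m$. For all $x\in\mathtt W_{\eps_1}$ and $y\in\mathtt B_{\eps_2}$,
\begin{equation}\label{eq:CJ}
\begin{split}
K^{-1}_{a,1}(x,y)=\mathbb K^{-1}_{1,1}(x,y)-\Big(&\cB_{\eps_1,\eps_2}(a,x_1,x_2,y_1,y_2)\\
&-\frac{\ii}{a}(-1)^{\eps_1+\eps_2}\cB_{1-\eps_1,\eps_2}(1/a,2n-x_1,x_2,2n-y_1,y_2)\\
&-\frac{\ii}{a}(-1)^{\eps_1+\eps_2}\cB_{\eps_1,1-\eps_2}(1/a,x_1,2n-x_2,y_1,2n-y_2)\\
&+\cB_{1-\eps_1,1-\eps_2}(a,2n-x_1,2n-x_2,2n-y_1,2n-y_2)\Big),
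\end{split}
\end{equation}
where, for any $r_0<r<1/a$,
\begin{equation}\label{eq:B}
\begin{split}
\cB_{\eps_1,\eps_2}(a,x_1,x_2,y_1,y_2)=-\ii^{\eps_1+\eps_2+1}\bigg\langle&
\frac{F_{x_2/2}(\nu(u))F_{y_1/2}(\nu(v))}{u^{(x_1-1)/2}v^{(y_2-1)/2}}\\
&\times\Big(\frac{u^2v^2(1+\rho(u))^2(1+\rho(v))^2}{4c^2}\Big)^m\sum_{\gamma}Y^{\eps_1,\eps_2}_\gamma(u,v)\bigg\rangle_r .
\end{split}
\end{equation}
\end{theorem}

In $\cB(1/a,\dots)$, the weight $a$ is replaced by $1/a$ in $F$ and $Y$; note that $c$ and $\rho$ are unchanged. The range of the auxiliary radius is printed in~\cite{CJ} as $a<r<1/a$, although the derivation there uses radii close to $1$. The lower limit has to be corrected to $r_0$, because the contours cross a pole at that radius and the formula fails for $a<r<r_0$; see Remark~\ref{rem:radius}.

\subsection{The generating polynomial}

Define
\[
M(u,v)=M_0(u)+vM_1(u)=\begin{pmatrix}\ii a&u\\ au&\ii\end{pmatrix}+v\begin{pmatrix}\ii u&a\\ 1&\ii au\end{pmatrix}
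=\begin{pmatrix}\ii(a+uv)&u+av\\ v+au&\ii(1+auv)\end{pmatrix},
\]
the \emph{transfer matrix}
\[
T(u)=-M_1(u)^{-1}M_0(u)=\frac1{1+u^2}\begin{pmatrix}-2au&\ii(u^2-1)\\ \ii(u^2-1)&-2u/a\end{pmatrix},
\]
and the polynomial $\Phi(u,v)=-\frac c2(1+u^2)(1+v^2)$.

\begin{theorem}\label{thm:G}
Let $a>0$ and $n=2N$. For $0\le k,p\le n$, the entries of
\begin{equation}\label{eq:G}
G_{k,p}(u,v)=u^pv^k\,M(u,v)^{-1}-\Phi(u,v)^N\,T(u)^{k-N}M(u,v)^{-1}T(v)^{p-N}
\end{equation}
are polynomials of degree less than $n$ in each variable. The matrix $K_{a,1}$ is invertible, and
\[
K^{-1}_{a,1}(x,y)=[u^jv^q]\,G_{k,p}(u,v)_{\eps_1\eps_2}.
\]
\end{theorem}

\section{Proof of Theorem~\ref{thm:G}}\label{sec:G}

In this section, we first show that $G_{k,p}$ is a polynomial and then apply $K$ to its coefficients. We use the following facts, which are read off from the definitions. The matrix $T$ is symmetric with determinant $1$, we have $\det M_1(u)=-a(1+u^2)$ and $M(u,v)=M(v,u)^{\mathsf T}$, and
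\begin{equation}\label{eq:Minv}
M^{-1}=\frac1\Delta\begin{pmatrix}-\ii(1+auv)&u+av\\ v+au&-\ii(a+uv)\end{pmatrix},
\qquad \Delta=2(1+a^2)uv+a(1+u^2)(1+v^2).
\end{equation}
In particular,
\begin{equation}\label{eq:factor}
M=M_1(u)\big(vI-T(u)\big)=\big(uI-T(v)\big)M_1(v)^{\mathsf T}
\qquad\text{and}\qquad \Delta=2(1+a^2)(uv-\Phi).
\end{equation}

\subsection{Divisibility and degree}

Let $\mathcal R$ be the ring of polynomials in $u,v$ divided by powers of $uv(1+u^2)(1+v^2)$. Write $A\equiv A'$ if the matrix $A-A'$ has entries in $\mathcal R$. By~\eqref{eq:Minv} and~\eqref{eq:factor},
\[
T(u)M^{-1}\equiv vM^{-1},\qquad M^{-1}T(v)\equiv uM^{-1},\qquad \Phi M^{-1}\equiv uvM^{-1}.
\]
Such congruences can be multiplied on either side by matrices over $\mathcal R$, and $u$, $v$, $T(u)$ and $T(v)$ are invertible over $\mathcal R$. Hence
\[
\Phi^NT(u)^{k-N}M^{-1}T(v)^{p-N}\equiv(uv)^Nv^{k-N}u^{p-N}M^{-1}=u^pv^kM^{-1},
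\]
so $G_{k,p}$ has entries in $\mathcal R$.

The matrices $(1+u^2)T(u)^{\pm1}$ are polynomials of degree $2$. Since $|k-N|\le N$, it follows that $(1+u^2)^NT(u)^{k-N}$ is a polynomial of degree at most $n$, and the same holds for $(1+v^2)^NT(v)^{p-N}$. Thus $\Delta G_{k,p}$ is a polynomial of degree at most $n+1$ in each variable. None of $u$, $v$, $u\pm\ii$, $v\pm\ii$ divides $\Delta$. Each entry of $G_{k,p}$ can therefore be written with two coprime denominators, and so is a polynomial. As $\Delta$ has degree $2$ in each variable, $G_{k,p}$ has degree at most $n-1$ in each variable.

\subsection{The Kasteleyn equation}

Let $\varphi_0(u),\dots,\varphi_n(u)$ be $\mathbb C^2$-valued polynomials of degree less than $n$. Define a function $\varphi$ on white vertices by taking $\varphi(2j+1,2k)$ to be the component $(j+k)\bmod 2$ of $[u^j]\varphi_k$. For $y'=(2p',2q'+1)\in\mathtt B_\eps$, Eq.~\eqref{eq:K} gives
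\begin{equation}\label{eq:Kaction}
\begin{split}
(K\varphi)(y')&=[u^{p'}]\Big(\ii a^{1-\eps}(\varphi_{q'})_\eps+a^\eps u(\varphi_{q'})_{1-\eps}
+a^{1-\eps}(\varphi_{q'+1})_{1-\eps}+\ii a^\eps u(\varphi_{q'+1})_\eps\Big)\\
&=[u^{p'}]\big(M_0(u)\varphi_{q'}+M_1(u)\varphi_{q'+1}\big)_\eps .
\end{split}
\end{equation}
This holds also for $p'=0$ and $p'=n$, because the missing neighbors of $y'$ correspond to the coefficients of $u^{-1}$ and $u^n$, which vanish.

Since $M_0+vM_1=M$ and $M_0+M_1T=0$, we have
\[
M_0(u)G_{k,p}+M_1(u)G_{k+1,p}=u^pv^kI\qquad\text{for }0\le k<n.
\]
Fix $y\in\mathtt B_{\eps_2}$ and let $\varphi_k$ be column $\eps_2$ of $[v^q]G_{k,p}$. Then~\eqref{eq:Kaction} becomes
\[
(K\varphi)(y')=[u^{p'}v^q]\,u^pv^{q'}\delta_{\eps,\eps_2}=\delta_{y',y}.
\]
The formula in Theorem~\ref{thm:G} thus defines a right inverse of the square matrix $K$, which proves the theorem. \qed

\section{Double contour integrals}\label{sec:double}

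In this section, we rewrite Theorem~\ref{thm:G} in the notation of Theorem~\ref{thm:CJ}. The steps are as follows:
\begin{enumerate}
\item In Section~\ref{sub:split}, we split~\eqref{eq:G} into the gas term and four further terms.
\item In Section~\ref{sub:sym}, we show that these four terms are reflections of each other.
\item In Sections~\ref{sub:coeff} and~\ref{sub:end}, we identify one of them with~\eqref{eq:B}.
\end{enumerate}
From now on $N=2m$, and $u,v$ lie in the annulus where $\rho$ was defined. Up to Remark~\ref{rem:radius}, everything applies equally to the weights $a$ and $1/a$. We note that
\begin{equation}\label{eq:nonzero}
\Delta(u,v)\neq0\qquad\text{if }r_0<|u|=|v|\le1,
\end{equation}
since then $|\Phi/(uv)|<\frac c2(r_0+r_0^{-1})^2=1$.

\subsection{Formula splitting}\label{sub:split}

The first term of~\eqref{eq:G} gives the gas phase.

\begin{lemma}\label{lem:gas}
We have $\mathbb K^{-1}_{1,1}(x,y)=\big\langle u^{p-j}v^{k-q}(M^{-1})_{\eps_1\eps_2}\big\rangle_1$.
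\end{lemma}

\begin{proof}
Substitute $z=u/v$ and $w=1/(uv)$ in~\eqref{eq:gasdef}. This map is a surjective homomorphism of the unit torus, so it preserves the uniform measure. We have $\widehat K(z,w)=\operatorname{diag}(1,u^{-1})\,M\operatorname{diag}(1,v^{-1})$, so that
$(\widehat K^{-1})_{\eps_1\eps_2}=v^{\eps_1}u^{\eps_2}(M^{-1})_{\eps_1\eps_2}$.
The white vertices of type $0$ in the cells of $x$ and $y$ are $(2j+1,2(k-\eps_1))$ and $(2(p-\eps_2)+1,2q)$. Hence $\ell_1-\ell_2=p-j-\eps_2$ and $\ell_1+\ell_2=q-k+\eps_1$, which gives $z^{\ell_1}w^{\ell_2}=u^{p-j-\eps_2}v^{k-q-\eps_1}$.
\end{proof}

For the second term we diagonalize $T$. The matrix
\[
J(u)=I+c(u+u^{-1})T(u)=\frac1{1+a^2}\begin{pmatrix}1-a^2&\ii a(u-u^{-1})\\ \ii a(u-u^{-1})&a^2-1\end{pmatrix}
\]
satisfies $J^2=\rho^2I$. Therefore $\Pi_\pm=\frac12(I\pm J/\rho)$ are complementary projections, and
\[
T=g\,\Pi_++g^{-1}\Pi_-,\qquad\text{where}\qquad
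g(u)=\frac{\rho(u)-1}{c(u+u^{-1})}=-\frac{c(u+u^{-1})}{1+\rho(u)}.
\]
The last expression shows that $g$ is analytic and odd, with $|g|<1$ and $g(1/u)=g(u)$. Set
\[
\Lambda(u,v)=\frac{\Phi(u,v)}{g(u)g(v)}=-\frac{uv(1+\rho(u))(1+\rho(v))}{2c},
\]
and write $k_+=k$, $k_-=n-k$, $p_+=p$ and $p_-=n-p$. Then~\eqref{eq:G} reads
\begin{equation}\label{eq:Gsplit}
G_{k,p}=u^pv^kM^{-1}-\sum_{\sigma,\tau=\pm}\Lambda^Ng(u)^{k_\sigma}g(v)^{p_\tau}\,\Pi_\sigma(u)M^{-1}\Pi_\tau(v).
\end{equation}
By~\eqref{eq:nonzero}, each term is analytic near the unit torus. We extract the coefficient of $u^jv^q$ by integrating over this torus. Theorem~\ref{thm:G} and Lemma~\ref{lem:gas} give
\begin{equation}\label{eq:five}
K^{-1}_{a,1}(x,y)=\mathbb K^{-1}_{1,1}(x,y)-\sum_{\sigma,\tau=\pm}\cB^{\sigma,\tau}_{\eps_1,\eps_2}(a,x_1,x_2,y_1,y_2),
\end{equation}
where
\begin{equation}\label{eq:Bst}
\cB^{\sigma,\tau}_{\eps_1,\eps_2}(a,x_1,x_2,y_1,y_2)=
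\Big\langle\frac{\Lambda^Ng(u)^{k_\sigma}g(v)^{p_\tau}}{u^jv^q}\big(\Pi_\sigma(u)M^{-1}\Pi_\tau(v)\big)_{\eps_1\eps_2}\Big\rangle_1 .
\end{equation}

\subsection{Symmetries}\label{sub:sym}

For $\gamma\in\{0,1\}^2$, let $R_\gamma(a;u,v)=J(u)^{1-\gamma_1}M(u,v)^{-1}J(v)^{1-\gamma_2}$, so that
\begin{equation}\label{eq:expand}
\Pi_\sigma(u)M^{-1}\Pi_\tau(v)=\frac14\sum_\gamma\big(\sigma\rho(u)\big)^{\gamma_1-1}\big(\tau\rho(v)\big)^{\gamma_2-1}R_\gamma(a;u,v).
\end{equation}

\begin{lemma}\label{lem:sym}
We have
\begin{align*}
R_\gamma(a;u,v)_{\eps_1\eps_2}&=(-1)^{\gamma_1+\eps_1+\eps_2}\frac{\ii}{av}\,R_\gamma(1/a;u,1/v)_{\eps_1,1-\eps_2}\\
&=(-1)^{\gamma_2+\eps_1+\eps_2}\frac{\ii}{au}\,R_\gamma(1/a;1/u,v)_{1-\eps_1,\eps_2}.
\end{align*}
\end{lemma}

\begin{proof}
Let $Z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $E=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and let a tilde indicate the weight $1/a$. From the definitions,
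\[
av\,\widetilde M(u,1/v)=\ii\,EM(u,v)Z,\qquad J(u)Z=-Z\widetilde J(u),\qquad EJ(v)=\widetilde J(1/v)E.
\]
Hence $R_\gamma(a;u,v)=(-1)^{1-\gamma_1}\frac{\ii}{av}ZR_\gamma(1/a;u,1/v)E$, which is the first identity. The second follows from it, since $R_{\gamma_1,\gamma_2}(a;u,v)^{\mathsf T}=R_{\gamma_2,\gamma_1}(a;v,u)$.
\end{proof}

Insert the first identity into~\eqref{eq:expand} and~\eqref{eq:Bst}, and substitute $v\mapsto1/v$. The functions $\rho$, $g$ and $\Lambda$ are the same for $a$ and $1/a$, and $\Lambda(u,1/v)^N=v^{-n}\Lambda(u,v)^N$. So $(\sigma,k,q)$ is replaced by $(-\sigma,n-k,n-1-q)$. Treating the second identity in the same way, we obtain
\begin{equation}\label{eq:reflect}
\begin{split}
\cB^{\sigma,\tau}_{\eps_1,\eps_2}(a,x_1,x_2,y_1,y_2)
&=-\frac{\ii}{a}(-1)^{\eps_1+\eps_2}\,\cB^{-\sigma,\tau}_{\eps_1,1-\eps_2}(1/a,x_1,2n-x_2,y_1,2n-y_2)\\
&=-\frac{\ii}{a}(-1)^{\eps_1+\eps_2}\,\cB^{\sigma,-\tau}_{1-\eps_1,\eps_2}(1/a,2n-x_1,x_2,2n-y_1,y_2).
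\end{split}
\end{equation}

\subsection{The coefficients}\label{sub:coeff}

The next lemma shows that the sixteen functions in Definition~\ref{def:y} are, up to simple factors, even or odd parts of the entries of the four matrices $R_\gamma$. For $\eps\in\{0,1\}$, write $h^{[\eps]}(u,v)=\frac12\big(h(u,v)+(-1)^\eps h(u,-v)\big)$.

\begin{lemma}\label{lem:y}
For all $\gamma$, $\eps_1$ and $\eps_2$,
\begin{equation}\label{eq:y}
\tfrac14\big(R_\gamma\big)_{\eps_1\eps_2}^{[\eps_2]}
=-\ii^{\eps_1+\eps_2+1}(-1)^{\eps_1\eps_2+\gamma_1(1+\eps_2)+\gamma_2(1+\eps_1)}\,
\y^{\eps_1,\eps_2}_\gamma(a;-\ii u,-\ii v)\,u^{\eps_1}v^{\eps_2}.
\end{equation}
\end{lemma}

\begin{proof}
We begin with $\eps_1=\eps_2=0$. By~\eqref{eq:Minv}, the top row of $(1+a^2)\Delta\,J(u)M^{-1}$ is
\[
\big(-\ii(1-a^2u^2)(1+av/u),\quad(u-a^2/u)(1+auv)\big).
\]
This gives $(R_{0,1})_{00}$, and $(R_{1,0})_{00}$ follows by interchanging $u$ and $v$. Multiplying the row by the left column of $J(v)$ gives $(R_{0,0})_{00}$. With $S=u^2+v^2$ and $Q=u^2v^2$, the result is
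\[
(R_\gamma)_{00}=-\ii\,\frac{\alpha_\gamma+\beta_\gamma/(uv)}{(1+a^2)^{2-\gamma_1-\gamma_2}\Delta},
\qquad
\begin{array}{c|c|c}
\gamma&\alpha_\gamma&\beta_\gamma/a\\ \hline
(1,1)&1&Q\\
(0,1)&1-a^2u^2&v^2(1-a^2u^2)\\
(1,0)&1-a^2v^2&u^2(1-a^2v^2)\\
(0,0)&1-a^2(1+Q)+a^4(S-1)&S-Q-a^2(1+Q)+a^4Q
\end{array}
\]
Since $\Delta(u,v)\Delta(u,-v)=-f(-\ii u,-\ii v)$, we have
\[
\Big(\frac{\alpha_\gamma+\beta_\gamma/(uv)}{\Delta}\Big)^{[0]}
=\frac{2(1+a^2)\beta_\gamma-a(1+S+Q)\alpha_\gamma}{f(-\ii u,-\ii v)}.
\]
For the four rows of the table, the numerator on the right side equals
\begin{gather*}
a(2a^2Q-1-S+Q),\\
-a(1-a^2u^2)(1+u^2-v^2+Q-2a^2v^2),\\
-a(1-a^2v^2)(1+v^2-u^2+Q-2a^2u^2),\\
2a^7Q-a^5(1+S^2-Q+SQ)-a^3(1-3S+2Q-SQ-Q^2)-a(1-S+3Q).
\end{gather*}
In each case this is $(-1)^{\gamma_1+\gamma_2}P_\gamma(-\ii u,-\ii v)$, which proves~\eqref{eq:y} for $\eps_1=\eps_2=0$.

Lemma~\ref{lem:sym} reduces the other entries to this one. As $\y^{0,0}_\gamma$ is even in $u$ and in $v$, we find
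\begin{align*}
\tfrac14(R_\gamma)_{01}^{[1]}&=-\frac{(-1)^{\gamma_2}}{av}\,\y^{0,0}_\gamma(1/a;-\ii u,-\ii/v)=(-1)^{\gamma_2}v\,\y^{0,1}_\gamma(a;-\ii u,-\ii v),\\
\tfrac14(R_\gamma)_{10}^{[0]}&=-\frac{(-1)^{\gamma_1}}{au}\,\y^{0,0}_\gamma(1/a;-\ii/u,-\ii v)=(-1)^{\gamma_1}u\,\y^{1,0}_\gamma(a;-\ii u,-\ii v),\\
\tfrac14(R_\gamma)_{11}^{[1]}&=-\frac{\ii}{uv}\,\y^{0,0}_\gamma(a;-\ii/u,-\ii/v)=-\ii uv\,\y^{1,1}_\gamma(a;-\ii u,-\ii v).
\end{align*}
These are the remaining cases of~\eqref{eq:y}.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:CJ}}\label{sub:end}

Using~\eqref{eq:reflect} once for each of $\cB^{+,-}$ and $\cB^{-,+}$, and twice for $\cB^{-,-}$, we see that~\eqref{eq:five} is exactly~\eqref{eq:CJ} with $\cB^{+,+}$ in place of $\cB$. It remains to show that $\cB^{+,+}=\cB$.

The integrand of $\cB^{+,+}$ is analytic near the torus $|u|=|v|=r$ whenever $r_0<r<1/a$. For $r\le1$ this follows from~\eqref{eq:nonzero}. For $r>1$ it follows from $|g|<1$, because~\eqref{eq:factor} gives
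\begin{equation}\label{eq:resolvent}
\Pi_\pm(u)M^{-1}=\frac{\Pi_\pm(u)M_1(u)^{-1}}{v-g(u)^{\pm1}}.
\end{equation}
By Cauchy's theorem, we may replace $\langle\cdot\rangle_1$ by $\langle\cdot\rangle_r$ in $\cB^{+,+}$.

Since $N$ is even and $g$ is odd, the map $v\mapsto-v$ multiplies $\Lambda^Ng(v)^pv^{-q}$ by $(-1)^{p+q}=(-1)^{\eps_2}$. Hence only the part of the matrix entry with this parity contributes to the integral. By~\eqref{eq:expand} and Lemma~\ref{lem:y}, that part is
\[
\big(\Pi_+(u)M^{-1}\Pi_+(v)\big)_{\eps_1\eps_2}^{[\eps_2]}
=\frac{-\ii^{\eps_1+\eps_2+1}}{(1+a^2)^2\rho(u)\rho(v)}\sum_\gamma Y^{\eps_1,\eps_2}_\gamma(u,v).
\]
Finally, for $k\ge0$, the only possible pole inside $\Gamma_1$ of the integrand defining $F_k(\nu(u))$ is at $z=g(u)$. Its residue gives
\[
F_k(\nu(u))=\frac{g(u)^k}{(1+a^2)\big(1+c(u+u^{-1})g(u)\big)}=\frac{g(u)^k}{(1+a^2)\rho(u)}.
\]
Substituting the last two equations into~\eqref{eq:Bst}, we get
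\[
\cB^{+,+}_{\eps_1,\eps_2}(a,x_1,x_2,y_1,y_2)=-\ii^{\eps_1+\eps_2+1}
\Big\langle\frac{F_k(\nu(u))F_p(\nu(v))}{u^jv^q}\,\Lambda^{2m}\sum_\gamma Y^{\eps_1,\eps_2}_\gamma(u,v)\Big\rangle_r,
\]
which is~\eqref{eq:B}. \qed

\begin{remark}\label{rem:radius}
We show that~\eqref{eq:CJ} fails if~\eqref{eq:B} is taken with $a<r<r_0$. This is not needed for the proof above. For such $r$ the torus may contain poles, but they are integrable singularities.

By~\eqref{eq:resolvent} and its transpose, the three terms of~\eqref{eq:Gsplit} that contain $\Pi_-$ are analytic for $a<|u|,|v|<1$. Since $G_{k,p}$ is a polynomial, moving both radii from $1$ to $r$ changes $\cB$ by the same amount as it changes the integral in Lemma~\ref{lem:gas}. By Lemma~\ref{lem:sym} with $\gamma=(1,1)$, the other three terms in the bracket of~\eqref{eq:CJ} change as that integral does when one or both radii are moved to $1/r$ instead.

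Take $y\in\mathtt B_1$ and $x=y-e_2$, so that the integrand in Lemma~\ref{lem:gas} is $-\ii(a+uv)/\Delta$. Its integrals over the four tori add up to $-\ii\big(1+2(1-a^2)\langle uv/\Delta\rangle_r\big)$. With $z=u/v\in\Gamma_1$ and $w=uv\in\Gamma_{r^2}$,
\[
\Delta/(uv)=2(1+a^2)+a(z+z^{-1})+a(w+w^{-1}).
\]
For fixed $z$, this has one zero $w(z)$ in the unit disc. The mean of $uv/\Delta$ over $w$ is a positive number independent of $r$ if $|w(z)|<r^2$, and is $0$ if $|w(z)|>r^2$. As $w(-1)=-r_0^2$, we get $\langle uv/\Delta\rangle_r<\langle uv/\Delta\rangle_1$. So the right side of~\eqref{eq:CJ} differs from its value at $r=1$.
\end{remark}

\end{document}
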